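\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsfonts}

\newcommand{\until}{\upharpoonright}
\newcommand{\zj}{\emptyset'}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{The Denjoy alternative at random reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all Markov computable functions satisfy the Denjoy alternative at a real if and only if that real is computably random and a non-porosity point. We also show that every Turing degree above zero jump contains a Martin-L\"of random real of this kind. These results identify the randomness notion behind a theorem first studied by Demuth, and decide two converses left open by the work of Bienvenu, H\"olzl, Miller and Nies.
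\end{abstract}

\maketitle

\section{Introduction}

When an almost-everywhere theorem of analysis is restricted to effectively given functions, it picks out a class of reals, namely those at which its conclusion always holds. For many theorems this class is known exactly. The Denjoy--Young--Saks theorem for Markov computable functions has been an exception. We will prove that its class consists of the computably random reals that are not porosity points of any effectively closed set. We will also show that this class contains Martin-L\"of random reals of every Turing degree above $\zj$, and we will determine the oracles that are low for it.

The problem goes back to Demuth, who gave a sufficient condition much stronger than Martin-L\"of randomness \cite{Demuth}. An account of his work is given by Ku\v{c}era, Nies and Porter \cite{KNP}. The best previous bounds are due to Bienvenu, H\"olzl, Miller and Nies \cite{BHMN}, and we state them below.

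Background on algorithmic randomness can be found in the books \cite{DH, NiesBook}. A real is \textit{computably random} if every computable martingale is bounded along its binary expansion. It is \textit{complete} if it computes $\zj$. A set $C\subseteq[0,1]$ is \textit{effectively closed} if its complement in $[0,1]$ is the trace of a c.e.\ union of rational open intervals. A \textit{name} for a real $x$ is a sequence of rationals whose $n$th term is within $2^{-n}$ of $x$. A function $f$ defined on the computable reals of $[0,1]$ is \textit{Markov computable} if some algorithm turns every index of a computable name for $x$ into an index of a computable name for $f(x)$.

Such a function need not be defined at the real $r$ where we wish to differentiate it. The \textit{upper} and \textit{lower pseudo-derivatives} of $f$ at $r$ are therefore defined as the limit superior and the limit inferior of
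\[
\frac{f(b)-f(a)}{b-a},
\]
where $a<b$ are rationals in $[0,1]$ with $a\le r\le b$, and $b-a$ tends to zero. Allowing arbitrary computable endpoints gives the same values, because a Markov computable function is continuous on its domain.

\begin{definition}
A function $f$ satisfies the \textit{Denjoy alternative} at $r$ if its pseudo-derivatives at $r$ are either finite and equal, or are $+\infty$ and $-\infty$. A real $r\in[0,1]$ is \textit{DA-random} if every Markov computable function satisfies the Denjoy alternative at $r$.
\end{definition}

\begin{definition}
A set $C$ is \textit{porous} at $r$ if there is an $\varepsilon>0$ such that, for arbitrarily small $\beta>0$, the interval $(r-\beta,r+\beta)$ contains an open interval of length $\varepsilon\beta$ that misses $C$. A real $r$ is a \textit{non-porosity point} if no effectively closed set containing $r$ is porous at $r$.
\end{definition}

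The next theorem collects the results of \cite{BHMN} that concern us.

\begin{theorem}[Bienvenu, H\"olzl, Miller, Nies]\label{thm: known}
\leavevmode
\begin{enumerate}
\item\label{k1} A Martin-L\"of random real $r$ is complete if and only if some effectively closed set containing $r$ has lower density zero at $r$.
\item\label{k2} Every incomplete Martin-L\"of random real is a non-porosity point.
\item\label{k3} Every computably random non-porosity point is DA-random.
\item\label{k4} Every DA-random real is computably random.
\item\label{k5} Chaitin's $\Omega$ is not DA-random, and some DA-random real is not Martin-L\"of random.
\end{enumerate}
\end{theorem}

This leaves two questions, and we know of no earlier answer to either. Does \eqref{k3} reverse, so that it characterizes DA-randomness? Does \eqref{k2} reverse for Martin-L\"of random reals, so that porosity, like density zero, detects completeness? We will see that the first answer is yes and the second is no.

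Our answer to the second question adapts the method that Day and Miller used to cup sets that are not $K$-trivial to $\zj$ \cite{DM}. They build a random set by finite extensions with a $\zj$ oracle, while holding the density of a $\Pi^0_1$ class above a prescribed bound. They arrange that each extension can be recognized only after a given part of $\zj$ has settled, and use the recognition stages to compute $\zj$. We use such stages to locate the gaps of an effectively closed set before the nearby digits of our real are chosen. Their proof that $K$-trivial sets do not cup is used in the last section.

\section{Proving the necessity of non-porosity}

\begin{theorem}\label{thm: characterization}
A real is DA-random if and only if it is computably random and a non-porosity point.
\end{theorem}

The proof starts from the classical observation that the distance to a closed set is not differentiable at a point of the set where the set is porous. The distance to an effectively closed set is only lower semicomputable, so we will replace it by a Markov computable function that is large enough somewhere in each gap. To do so we use covers of the computable reals by c.e.\ open sets of small measure, which go back to Kreisel and Lacombe \cite{KL}.

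We work in base four throughout, for a reason that will appear in the next section. For $\tau\in 4^{<\omega}$, let $I_\tau$ be the closed interval of length $4^{-|\tau|}$ whose members have an expansion beginning with $\tau$. Call $\tau$ a \textit{hole} of a closed set $C$ if $I_\tau\cap C=\emptyset$. A hole is \textit{maximal} if none of its proper initial segments is a hole. By compactness, the holes of an effectively closed set form a c.e.\ set. For $c\in\omega$, say that $r$ is \textit{$c$-close} to $\tau$ if $\dist(r,I_\tau)\le c\cdot 4^{-|\tau|}$.

\begin{lemma}\label{lem: holes}
Suppose that a closed set $C\subseteq[0,1]$ is porous at $r\in C\cap(0,1)$. Then for some $c$, the real $r$ is $c$-close to infinitely many maximal holes of~$C$.
\end{lemma}
\begin{proof}
Let $\varepsilon$ witness porosity and take $c\ge 12/\varepsilon$. Suppose that $(r-\beta,r+\beta)\subseteq[0,1]$ contains an open interval $J$ of length $\varepsilon\beta$ that misses $C$. Choose $k$ with $4^{-k}<\varepsilon\beta/3\le 4^{-k+1}$. Then $J$ contains $I_\sigma$ for some $\sigma$ of length $k$. If $\tau$ is the shortest initial segment of $\sigma$ that is a hole, then
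\[
\dist(r,I_\tau)\le\beta\le c\cdot 4^{-k}\le c\cdot 4^{-|\tau|}.
\]
Every hole lies at a positive distance from $r$, and $\beta$ can be arbitrarily small. Hence infinitely many strings $\tau$ arise in this way.
\end{proof}

\begin{lemma}\label{lem: function}
Let $C$ be effectively closed. There is a continuous function $f\colon[0,1]\to\mathbb{R}$, Markov computable on the computable reals, such that
\begin{enumerate}
\item\label{f1} $0\le f(x)\le|x-r|$ for all $x\in[0,1]$ and $r\in C$.
\item\label{f2} For every hole $\tau$ of $C$, there is an $x\in I_\tau$ with $f(x)\ge 4^{-|\tau|}/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard the partial computable functions $\varphi_e$ as taking rational values. Let $V_k[s]$ be the union of the open intervals with centre $\varphi_e(2k+e+6)$ and radius $2^{-2k-e-5}$, over those $e\le s$ for which the centre has converged by stage $s$. The total length of these intervals is at most $4^{-k}/8$. If $\varphi_e$ is a name for $x$, then the interval contributed by $e$ contains $x$.

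Enumerate the holes of $C$ without repetition, finitely many at each stage. Suppose that $\tau$ has length $k$ and appears at stage $s$. The middle third of $I_\tau$ has length $4^{-k}/3$, so we can find in it a nondegenerate closed rational interval $J_\tau$ that misses $V_k[s]$. Let $g_\tau$ be the tent function that vanishes outside $J_\tau$ and has height $4^{-k}/3$ at the midpoint of $J_\tau$. Put
\[
f_k=\sum\{g_\tau\colon \tau\text{ is a hole of length }k\},\qquad f=\sup_k f_k.
\]
Each $f_k$ is a finite sum of tents with disjoint supports, so $0\le f_k\le 4^{-k}/3$. Thus $\max_{k\le n}f_k$ is within $4^{-n}$ of $f$, and $f$ is continuous. Property \eqref{f2} is immediate. If $x\in J_\tau$ and $r\in C$, then $r\notin I_\tau$, so $|x-r|\ge 4^{-|\tau|}/3\ge g_\tau(x)$. This gives \eqref{f1}.

Finally, let $\varphi_e$ be a name for $x$. Given $k$, wait for a stage $s\ge e$ by which $\varphi_e(2k+e+6)$ has converged. Then $x\in V_k[t]$ for all $t\ge s$. Hence $g_\tau(x)=0$ for every hole $\tau$ of length $k$ that appears at stage $s$ or later, and $f_k(x)$ can be computed from the tents already defined. This is uniform in $e$ and $k$, so we can compute $f(x)$ uniformly in $e$.
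\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: characterization}]
By parts \eqref{k3} and \eqref{k4} of Theorem~\ref{thm: known}, it remains to show that a DA-random real $r$ is a non-porosity point. Note that $r\in(0,1)$, as $r$ is computably random. Suppose that an effectively closed set $C$ contains $r$ and is porous at $r$. Take $f$ from Lemma~\ref{lem: function}.

If $a\le r\le b$, then $|f(b)-f(a)|\le\max\{f(a),f(b)\}\le b-a$. So both pseudo-derivatives of $f$ at $r$ are finite, and the Denjoy alternative says that they are equal. As $f$ is continuous on $[0,1]$, every slope between $r$ and a nearby point is a limit of slopes over short rational intervals containing $r$. Therefore $f'(r)$ exists. Since $f\ge0$ and $f(r)=0$, we have $f'(r)=0$.

By Lemma~\ref{lem: holes}, there is a $c$ such that $r$ is $c$-close to infinitely many holes $\tau$. Each of these contains a point $x$ with $f(x)\ge 4^{-|\tau|}/3$ and $0<|x-r|\le(c+1)4^{-|\tau|}$. Hence $f(x)/|x-r|\ge 1/(3c+3)$ at points $x$ arbitrarily near $r$, a contradiction.
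\end{proof}

\section{Constructing complete DA-random reals}

We now build a Martin-L\"of random non-porosity point in any given degree above $\zj$. By Theorem~\ref{thm: known}, such a real is DA-random.

Without Martin-L\"of randomness there is no obstacle. Khan constructed complete reals at which every effectively closed set containing them has density one \cite{Khan}, and these are non-porosity points. By Theorem~\ref{thm: known}\eqref{k1}, no such real is Martin-L\"of random. On the other hand, the usual coding into random sets, due to Ku\v{c}era and G\'acs \cite{Kucera, Gacs}, chooses leftmost or rightmost extensions in a $\Pi^0_1$ class. An extension is then recognized by seeing its neighbours on one side removed, which is just what produces holes.

We will make these extreme choices in an auxiliary sequence $X$. The bits of $X$ are passed to the digits $R$ of our real through a mild bias. The bias is strong enough for $R$ to compute $X$, it averages out to Lebesgue measure, and it leaves adjacent intervals with comparable measure. The last property is obtained by leaving the two outer digits unbiased, a device from the classical constructions of singular doubling measures (compare Kahane \cite{Kahane}). Letting the bias depend on the current conditional probability of the bit is reminiscent of Horstein's feedback scheme \cite{Horstein}.

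\begin{lemma}\label{lem: bit}
There are computable functions $p_0,p_1$ from $4^{<\omega}$ to the positive rationals, and a computable $\{0,1\}$-valued function $b$ on the nonempty strings, such that for $i\in\{0,1\}$, $u\in 4^{<\omega}$ and $N\ge1$:
\begin{enumerate}
\item\label{b1} $p_i$ is $1$ at the empty string, and $p_i(u)=\sum_{j<4}p_i(uj)$.
\item\label{b2} The ratio $p_i(uj)/p_i(u)$ is $1/4$ if $j\in\{0,3\}$, and lies in $[1/8,3/8]$ if $j\in\{1,2\}$.
\item\label{b3} $p_0(u)+p_1(u)=2\cdot4^{-|u|}$.
\item\label{b4} $b$ takes the value $i$ on exactly half of the strings of length $N$.
\item\label{b5} $\sum\{p_i(u)\colon |u|=N,\ b(u)\ne i\}\le 32/N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $q\colon4^{<\omega}\to(0,1)$ by recursion, with value $1/2$ at the empty string. Writing $v(u)=q(u)(1-q(u))$, set
\[
q(u0)=q(u3)=q(u),\qquad q(u1)=q(u)+\frac{v(u)}{2},\qquad q(u2)=q(u)-\frac{v(u)}{2}.
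\]
Let $p_1(u)=2\cdot4^{-|u|}q(u)$ and $p_0(u)=2\cdot4^{-|u|}(1-q(u))$. The digits $1$ and $2$ multiply $q$ by $1\pm(1-q)/2$ and multiply $1-q$ by $1\mp q/2$. Properties \eqref{b1}--\eqref{b3} follow.

Let $b(u)=1$ if $q(u)>1/2$, and $b(u)=0$ if $q(u)<1/2$. If $q(u)=1/2$, let $b(u)=1$ exactly when the first digit of $u$ is $2$ or $3$. Replacing every digit $j$ by $3-j$ turns $q$ into $1-q$, and so reverses the value of $b$. This proves \eqref{b4}.

Let $e_N$ be the average of $v$ over the strings of length $N$. The average of $v(uj)$ over $j<4$ is $v(u)-v(u)^2/8$. By convexity, $e_{N+1}\le e_N-e_N^2/8$. Hence $1/e_{N+1}\ge1/e_N+1/8$, and so $e_N\le8/N$. The two sums in \eqref{b5}, for $i=0$ and $i=1$, add up to
\[
2\cdot4^{-N}\sum_{|u|=N}\min\{q(u),1-q(u)\}\le 4e_N\le 32/N.\qedhere
\]
\end{proof}

Divide each $R\in4^\omega$ into consecutive \textit{blocks}, where block $k$ has length $2^{k+5}$ for $k\ge0$. Let $\ell_n$ be the total length of the first $n$ blocks. Let $\Gamma(R)\in2^\omega$ be the sequence whose $k$th bit is the value of $b$ on block $k$ of $R$. For $X\in2^\omega$, let $\nu_X$ be the probability measure on $4^\omega$ under which the blocks are independent and block $k$ has distribution $p_{X(k)}$. If $|\sigma|\le\ell_n$, then $\nu_X([\sigma])$ depends only on $X\until n$. By Lemma~\ref{lem: bit}\eqref{b5},
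\begin{equation}\label{eqn: error}
\nu_X\{R\colon \Gamma(R)(k)\ne X(k)\}\le2^{-k}.
\end{equation}

For $\tau\in4^{<\omega}$ and $c\in\omega$, let $N_c(\tau)$ be the union of the cylinders $[\sigma]$ with $|\sigma|=|\tau|$ and $\dist(I_\sigma,I_\tau)\le c\cdot4^{-|\tau|}$. If the real with expansion $R$ is $c$-close to $\tau$, then $R\in N_c(\tau)$.

\begin{lemma}\label{lem: doubling}
Let $\gamma_c=(2c+3)3^{c+1}$. For all $X$, $\tau$ and $c$,
\[
\nu_X(N_c(\tau))\le\gamma_c\,\nu_X([\tau]).
\]
\end{lemma}
\begin{proof}
We claim that $\nu_X([\sigma])\le3\nu_X([\sigma'])$ whenever $I_\sigma$ and $I_{\sigma'}$ are adjacent intervals of the same length. If $\sigma$ and $\sigma'$ differ only in their last digit, this follows from Lemma~\ref{lem: bit}\eqref{b2}. Otherwise they are obtained from two shorter strings with adjacent intervals by appending $3$ to one and $0$ to the other. Both measures are then divided by $4$, and the claim follows by induction. The set $N_c(\tau)$ consists of at most $2c+3$ cylinders, each at most $c+1$ steps from $[\tau]$.
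\end{proof}

Let $\mu$ be the uniform measure on $2^\omega$. Define a measure $\nu$ on $2^\omega\times4^\omega$ by
\[
\nu([\xi]\times[\sigma])=\int_{[\xi]}\nu_X([\sigma])\,d\mu(X).
\]
These values are positive rationals, computable from $\xi$ and $\sigma$. By Lemma~\ref{lem: bit}\eqref{b3}, the second marginal of $\nu$ is the uniform measure on $4^\omega$. We call a pair \textit{$\nu$-random} if it is Martin-L\"of random with respect to $\nu$. As for any computable measure, some $\Pi^0_1$ class of $\nu$-measure at least $1/2$ contains only $\nu$-random pairs. Moreover, a $\nu$-random pair lies in only finitely many members of any \textit{Solovay test}, that is, any uniformly $\Sigma^0_1$ family of sets whose $\nu$-measures have a finite sum.

\begin{theorem}\label{thm: complete}
For every $D\ge_T\zj$ there is a real $r$ such that
\begin{enumerate}
\item $r$ is Martin-L\"of random.
\item $r\equiv_T D$.
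\item $r$ is a non-porosity point.
\end{enumerate}
\end{theorem}
\begin{proof}
We build a $\nu$-random pair $(X,R)$, and let $r$ be the real with expansion $R$. At stage $n$ we add a long string to $X$, coding $D(n)$, and then add block $n$ to $R$. The string added to $X$ is recognized only after the holes relevant to that block have all appeared. This will allow an unrelativized test to enumerate the neighbourhoods of the maximal holes.

Let $C_0,C_1,\dots$ list the effectively closed sets. Write $C_e=\bigcap_t C_e[t]$, where the sets $C_e[t]$ are uniformly computable finite unions of closed rational intervals, decreasing in $t$. Every hole of $C_e$ is a hole of some $C_e[t]$. Put
\[
a_n=\ell_n+2n,\qquad F_n=\{(e,\tau)\colon e\le n,\ |\tau|\le a_{n+1}\}.
\]
Call $t>0$ an \textit{$n$-change} if, for some $(e,\tau)\in F_n$, the string $\tau$ is a hole of $C_e[t]$ but not of $C_e[t-1]$. There are at most $|F_n|$ such $t$. Let the settling time $m(n)$ be the last of them, or $0$ if there is none.

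Fix a $\Pi^0_1$ class $P$ of $\nu$-random pairs with $\nu(P)\ge1/2$, and a computable decreasing sequence of clopen sets $P[t]$ with intersection $P$. The density of $P$ above $(\xi,\sigma)$ is
\[
d(\xi,\sigma)=\frac{\nu(P\cap([\xi]\times[\sigma]))}{\nu([\xi]\times[\sigma])}.
\]
Define $d_t$ in the same way from $P[t]$, so that $d_t$ decreases to $d$. Our lower bound for the density at stage $n$ will be $\delta_n=2^{-n-1}$. Let $w_n$ be least with
\begin{equation}\label{eqn: width}
2^{-w_n}|F_n|\le2^{-n-3},
\end{equation}
and let $j_n=w_0+\dots+w_{n-1}$. Note that $j_n\ge n$ and $2^{-w_n}<\delta_{n+1}$.

A \textit{position of rank $n$} is a pair $(\xi,\sigma)$ with $|\xi|=j_n$ and $|\sigma|=\ell_n$. Fix such a position, and let $\eta$ range over the binary strings of length $w_n$, ordered lexicographically. Because $j_n\ge n$, the sets $[\xi\eta]\times[\sigma]$ all have the same $\nu$-measure. Call $\eta$ \textit{viable at $t$} if $d_t(\xi\eta,\sigma)\ge\delta_{n+1}$, and \textit{viable} if this holds for all $t$. If at most one string is viable, then
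\[
d(\xi,\sigma)\le2^{-w_n}+\delta_{n+1}<\delta_n.
\]
So a position with $d(\xi,\sigma)\ge\delta_n$ has at least two viable strings. Let $T(\xi\eta,\sigma)$ be the least $t$, if there is one, such that either no string before $\eta$ is viable at $t$, or no string after $\eta$ is viable at $t$. The function $T$ is partial computable.

\emph{Construction.} Let $\xi_0$ and $\sigma_0$ be empty, so that $d(\xi_0,\sigma_0)\ge\delta_0$. At stage $n$ we are given a position $(\xi_n,\sigma_n)$ of rank $n$ with $d(\xi_n,\sigma_n)\ge\delta_n$. Let $\eta_n$ be its first viable string if $D(n)=0$, and its last viable string if $D(n)=1$. Put $\xi_{n+1}=\xi_n\eta_n$.

The number $d(\xi_{n+1},\sigma_n)$ is at least $\delta_{n+1}$. It is a weighted average of the numbers $d(\xi_{n+1},\sigma)$, where $\sigma$ extends $\sigma_n$ and has length $\ell_{n+1}$. Let $\sigma_{n+1}$ be the first such $\sigma$ with $d(\xi_{n+1},\sigma)\ge\delta_{n+1}$. Finally, let $X=\bigcup_n\xi_n$ and $R=\bigcup_n\sigma_n$.

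\emph{Verification.} Every neighbourhood of $(X,R)$ meets the closed set $P$. Hence $(X,R)\in P$, and this pair is $\nu$-random. If $(U_n)$ is a Martin-L\"of test on $4^\omega$, then $(2^\omega\times U_n)$ is a test for $\nu$. Therefore $r$ is Martin-L\"of random.

The construction only asks $\Pi^0_1$ questions, so $R\le_T D\oplus\zj\equiv_T D$. By \eqref{eqn: error}, the sets $\{(Y,S)\colon\Gamma(S)(k)\ne Y(k)\}$ form a Solovay test. Thus $\Gamma(R)$ differs from $X$ in only finitely many places, and $X\le_T R$. The number
\[
t_n=T(\xi_{n+1},\sigma_n)
\]
is defined for every $n$, and is computable from $R$. As there are two viable strings, $D(n)=0$ if and only if no string before $\eta_n$ is viable at $t_n$. Hence $r\equiv_T D$.

Next we show that
\begin{equation}\label{eqn: settle}
t_n\ge m(n)\quad\text{for all but finitely many }n.
\end{equation}
Let $G_n$ be the union of the sets $[\xi\eta]\times[\sigma]$ such that $(\xi,\sigma)$ is a position of rank $n$ and, for some $n$-change $t$, the string $\eta$ is the first or the last one viable at $t$ for this position. These sets are uniformly $\Sigma^0_1$, and $\nu(G_n)\le2|F_n|2^{-w_n}\le2^{-n}$ by \eqref{eqn: width}. Suppose that $m(n)>t_n$. At the $n$-change $m(n)$, the string $\eta_n$ is viable, while all strings on one side of it have ceased to be. Hence $(X,R)\in G_n$. This can happen only finitely often, which proves \eqref{eqn: settle}.

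It remains to prove non-porosity. Fix $e$ and $c$. Call a pair $(\xi,\tau)$ an \textit{$n$-report} if
\begin{enumerate}
\item[(a)] $|\xi|=j_{n+1}$ and $a_n<|\tau|\le a_{n+1}$.
\item[(b)] $T(\xi\until j_{k+1},\tau\until\ell_k)$ is defined for every $k\le n$.
\item[(c)] $\tau$ is a maximal hole of $C_e[t]$, where $t$ is the largest of the values in (b).
\end{enumerate}
The set of all reports is c.e. We claim that distinct reports give disjoint sets $[\xi]\times[\tau]$. Let $(\xi,\tau)$ be an $n$-report and $(\xi',\tau')$ an $n'$-report, where $n\le n'$, and suppose that their sets meet. Let $t$ and $t'$ be the corresponding numbers in (c). We have $\xi\preceq\xi'$, and $\tau$ and $\tau'$ are comparable strings of length greater than $\ell_n$. So the values in (b) for the first report are among those for the second, and $t\le t'$. If $n=n'$, then $\xi=\xi'$ and $t=t'$. In this case $\tau$ and $\tau'$ are comparable maximal holes of the same set, so they are equal. If $n<n'$, then $\tau$ is a proper initial segment of $\tau'$ and a hole of $C_e[t']$. This contradicts the maximality of $\tau'$, and the claim is proved.

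Integrating the inequality of Lemma~\ref{lem: doubling} over $[\xi]$ and summing over all reports, we get
\[
\sum_{(\xi,\tau)}\nu([\xi]\times N_c(\tau))\le\gamma_c\sum_{(\xi,\tau)}\nu([\xi]\times[\tau])\le\gamma_c.
\]
Therefore $(X,R)\in[\xi]\times N_c(\tau)$ for only finitely many reports $(\xi,\tau)$.

Now let $\tau$ be a maximal hole of $C_e$ to which $r$ is $c$-close, and choose $n$ with $a_n<|\tau|\le a_{n+1}$. We show that $(\xi_{n+1},\tau)$ is an $n$-report if $\tau$ is long enough. Because $R$ is Martin-L\"of random, for all large $n$ the $n$ digits of $R$ that follow $\sigma_n$ are neither all $0$ nor all $3$. So $r$ is at distance at least $4^{-\ell_n-n}$ from both endpoints of $I_{\sigma_n}$. Every point of $I_\tau$ is within $(c+1)4^{-\ell_n-2n}$ of $r$. Hence, for large $n$, we have $I_\tau\subseteq I_{\sigma_n}$ and thus $\sigma_n\prec\tau$. The values in (b) are then $t_0,\dots,t_n$. For large $n$ we also have $n\ge e$, and by \eqref{eqn: settle} the maximum $t$ of these values is at least $m(n)$. So $C_e[t]$ and $C_e$ have the same holes of length at most $a_{n+1}$, and (c) holds.

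For each such report we have $(X,R)\in[\xi_{n+1}]\times N_c(\tau)$. It follows that $r$ is $c$-close to only finitely many maximal holes of $C_e$. As $e$ and $c$ were arbitrary, Lemma~\ref{lem: holes} shows that $r$ is a non-porosity point.
\end{proof}

\begin{corollary}
There is a Martin-L\"of random real that is DA-random and at which some effectively closed set containing it has lower density zero.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm: complete} with $D=\zj$, and then parts \eqref{k1} and \eqref{k3} of Theorem~\ref{thm: known}.
\end{proof}

Franklin and Ng showed that the incomplete Martin-L\"of random reals are exactly the difference random reals \cite{FN}. So even among the Martin-L\"of random reals, the Denjoy alternative requires strictly less than difference randomness. In fact, it places no restriction on their degrees.

\begin{corollary}
Every Martin-L\"of random real is Turing equivalent to a real that is both Martin-L\"of random and DA-random.
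\end{corollary}
\begin{proof}
If the given real is incomplete, then it is DA-random by Theorem~\ref{thm: known}. Otherwise use Theorem~\ref{thm: complete}.
\end{proof}

The degree of $\zj$ also contains $\Omega$, which is not DA-random. Thus DA-randomness, unlike positive density, is not a property of the Turing degree of a Martin-L\"of random real.

\section{Characterizing lowness}

The definition of DA-randomness relativizes to an oracle $A$, using functions that are Markov computable relative to $A$ on the $A$-computable reals. Theorem~\ref{thm: characterization} relativizes with it: $r$ is DA-random relative to $A$ if and only if $r$ is computably random relative to $A$ and no $A$-effectively closed set containing $r$ is porous at $r$.

\begin{theorem}\label{thm: lowness}
Let $A\subseteq\omega$.
\begin{enumerate}
\item\label{l1} Every DA-random real is DA-random relative to $A$ if and only if $A$ is computable.
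\item\label{l2} Every Martin-L\"of random DA-random real is DA-random relative to $A$ if and only if $A$ is $K$-trivial.
\end{enumerate}
\end{theorem}

We need the following results of Nies \cite{Nies2005}.

\begin{theorem}[Nies]\label{thm: Nies}
If every computably random set is computably random relative to $A$, then $A$ is computable. If every Martin-L\"of random set is computably random relative to $A$, then $A$ is $K$-trivial. If $A$ is $K$-trivial, then every Martin-L\"of random set is Martin-L\"of random relative to $A$.
\end{theorem}

We also need the central step of the non-cupping proof in \cite{DM}. Miyabe, Nies and Zhang used it in the same way to characterize lowness for density randomness \cite{MNZ}.

\begin{lemma}[Day, Miller]\label{lem: cover}
If $A$ is $K$-trivial, then every $\Pi^0_1(A)$ class containing a Martin-L\"of random set $Z$ has a $\Pi^0_1$ subclass containing $Z$.
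\end{lemma}

The same statement holds for effectively closed subsets of $[0,1]$. To see this, pull the set back to Cantor space by the binary expansion map, apply the lemma, and take the image of the subclass.

The remaining ingredient is that the measures $\nu_X$ turn computably random sets into DA-random reals.

\begin{lemma}\label{lem: transfer}
Let $X$ be computably random. For $\nu_X$-almost every $R$, the real $r$ with expansion $R$ has the following properties.
\begin{enumerate}
\item\label{t1} $r$ is DA-random.
\item\label{t2} If $X$ is Martin-L\"of random, then so is $r$.
\item\label{t3} For every $A$, if $r$ is computably random relative to $A$, then so is $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use martingales on $4^{<\omega}$, which are the restrictions of binary martingales to strings of even length. If $r$ is not computably random, then some computable martingale tends to infinity along $R$. If $r$ is not Martin-L\"of random, then some left-c.e.\ martingale does so. Given a martingale $M$ on $4^{<\omega}$, define
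\[
M^*(Y\until n)=\sum_{|\sigma|=\ell_n}\nu_Y([\sigma])\,M(\sigma)\qquad(Y\in2^\omega).
\]
By Lemma~\ref{lem: bit}\eqref{b3}, $M^*$ is a binary martingale. It is computable if $M$ is computable, and left-c.e.\ if $M$ is left-c.e. If $M^*$ is bounded along $X$, then Fatou's lemma gives $\liminf_n M(R\until\ell_n)<\infty$ for $\nu_X$-almost every $R$. There are only countably many martingales to consider. So almost surely $r$ is computably random and \eqref{t2} holds.

The maximal holes of a closed set $C$ are pairwise incomparable. By Lemma~\ref{lem: doubling}, the sum of $\nu_X(N_c(\tau))$ over these holes is at most $\gamma_c$. By the Borel--Cantelli lemma and Lemma~\ref{lem: holes}, almost surely $r$ is a non-porosity point. Together with Theorem~\ref{thm: known}\eqref{k3}, this proves \eqref{t1}.

By \eqref{eqn: error}, almost surely $\Gamma(R)$ differs from $X$ in only finitely many places. Fix such an $R$, and suppose that $X$ is not computably random relative to $A$. Then some $A$-computable martingale $L$ is unbounded along $\Gamma(R)$. For $S\in4^\omega$, set $M(S\until\ell_n)=L(\Gamma(S)\until n)$, and define $M$ at the other lengths by averaging. By Lemma~\ref{lem: bit}\eqref{b4}, $M$ is an $A$-computable martingale. It is unbounded along $R$, which proves \eqref{t3}.
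\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: lowness}]
Suppose that $A$ is not computable. By Theorem~\ref{thm: Nies}, some computably random $X$ is not computably random relative to $A$. Lemma~\ref{lem: transfer} gives a DA-random real $r$ that is not computably random relative to $A$, and hence not DA-random relative to $A$. This proves the nontrivial direction of \eqref{l1}. If $A$ is not $K$-trivial, then $X$ can be chosen Martin-L\"of random, and so can $r$. This proves one direction of \eqref{l2}.

For the other, let $A$ be $K$-trivial and let $r$ be Martin-L\"of random and DA-random. By Theorem~\ref{thm: Nies}, $r$ is computably random relative to $A$. Let $C$ be an $A$-effectively closed set containing $r$. By Lemma~\ref{lem: cover}, there is an effectively closed set $C'$ with $r\in C'\subseteq C$. Theorem~\ref{thm: characterization} shows that $C'$ is not porous at $r$, so neither is $C$. Hence $r$ is DA-random relative to $A$.
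\end{proof}

Our results determine the degrees of the DA-random reals that are Martin-L\"of random, but not the degrees of all DA-random reals. Every high degree contains a computably random real (see \cite{DH}), and we do not know whether it must contain a DA-random one. The proof of Theorem~\ref{thm: complete} does not decide this, because it relies on the settling time of $\zj$ to find the holes.

\end{document}
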